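\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\Cay}{\mathrm{Cay}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A short proof of the Chae--Lee bounds for $k$-fold sumsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be an abelian group of order $n$, and let $f_k(\Gamma)$ be the largest $t$ such that deleting at most $t$ elements from $\Gamma$ always leaves a $k$-fold sumset. Chae and Lee recently showed that
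\[
f_k(\Gamma)\le \widetilde O\left(n^{(2k-1)/(4k-3)}\right),
\]
and that $f_k(\Gamma)\ge\widetilde\Omega(n^{1/k})$ when $n$ is coprime to $k$. We give short, self-contained proofs of both bounds, using only the basic Fourier identities and one application of Hoeffding's inequality. For every $k\ge3$, the same argument lowers the exponent in the upper bound to $(k^2-k+1)/(2k^2-2k+1)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Sumsets are among the basic objects of additive combinatorics, and one of the first things to ask about them is which sets arise in this way. For a subset $A$ of a finite abelian group $\Gamma$ and an integer $k\ge2$, the set $kA=\{a_1+\dots+a_k: a_1,\dots,a_k\in A\}$ is called a \emph{$k$-fold sumset}. Write $f_k(\Gamma)$ for the largest integer $t$ such that $\Gamma\setminus F$ is a $k$-fold sumset whenever $|F|\le t$. We regard $k$ as fixed and $n=|\Gamma|$ as large. Implied constants depend only on $k$, and $\widetilde O$ and $\widetilde\Omega$ hide powers of $\log n$.

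The problem of estimating $f_2(\ZZ_n)$ for prime $n$ is due to Green (see~\cite{CrL}). Alon~\cite{A07} placed it between $\widetilde\Omega(n^{1/2})$ and $\widetilde O(n^{2/3})$, and Alon and Pham~\cite{AP} lowered the upper bound to $\widetilde O(n^{3/5})$ in all abelian groups. For general $k$ and prime $n$, Balogh, Liu, and Sharifzadeh~\cite{BLS} obtained an upper bound with exponent $k/(2k-1)$. Our subject is the following recent theorem.

\begin{theorem}[Chae--Lee~{\cite[Theorem 1.3]{CL}}]\label{thm:CL}
Let $k\ge2$ and let $\Gamma$ be an abelian group of order $n$. Then $f_k(\Gamma)\le\widetilde O(n^{(2k-1)/(4k-3)})$. If $kx\ne0$ for all nonzero $x\in\Gamma$, then also $f_k(\Gamma)\ge\widetilde\Omega(n^{1/k})$.
\end{theorem}

We give a short proof of Theorem~\ref{thm:CL} in the following form.

\begin{theorem}\label{thm:main}
Let $k\ge2$ and let $\Gamma$ be an abelian group of order $n$. Then
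\[
f_k(\Gamma)\le O\left(n^{(k^2-k+1)/(2k^2-2k+1)}(\log n)^4\right).
\]
If $kx\ne0$ for all nonzero $x\in\Gamma$, then also
\[
f_k(\Gamma)\ge\Omega\left(n^{1/k}/(\log n)^{k-1}\right).
\]
\end{theorem}

The upper exponents in Theorems~\ref{thm:CL} and~\ref{thm:main} equal $\frac12+\frac1{8k-6}$ and $\frac12+\frac1{4k^2-4k+2}$, respectively. Since $(4k^2-4k+2)-(8k-6)=4(k-1)(k-2)$, they agree for $k=2$, and the second is smaller for all $k\ge3$.

As in the earlier papers, the upper bound comes from a random Cayley sum hypergraph. For $S\subseteq\Gamma$, the edges of $\Cay_k^+(\Gamma;S)$ are the $k$-multisets of $\Gamma$ whose sum lies in $S$. Its \emph{$k$-partite hole number} $\alpha_k$, in the terminology of~\cite{CL}, is the largest $s$ such that $A_1+\dots+A_k$ avoids $S$ for some sets $A_1,\dots,A_k$ of size $s$. We write $\Cay_k^+(\Gamma;p)$ when $S$ is \emph{$p$-random}, meaning that it contains each element independently with probability $p$. Chae and Lee~\cite[Theorem 1.5]{CL} bounded the typical hole number by $\widetilde O(p^{-1-1/(2k-2)})$, extending the bound $\widetilde O(p^{-3/2})$ of Alon and Pham for the independence number when $k=2$. Our argument covers this result as well.

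\begin{theorem}\label{thm:hole}
Let $k\ge2$ and $\theta=1+\frac1{k(k-1)}$. For every abelian group $\Gamma$ of order $n$ and every $p\in(0,1/2]$, with probability $1-O(1/n)$,
\[
\alpha_k(\Cay_k^+(\Gamma;p))\le O\left(p^{-\theta}(\log n)^3\right).
\]
\end{theorem}

\paragraph{Remark.} Abiad, van de Berg, and Mattheus~\cite{ABM} also proved the lower bound, with a symmetric variant, for $\Gamma=\ZZ_q^d$ and primes $q>k$. The power of $\log n$ hidden in $\widetilde\Omega$ is $1-1/k$ in their proof and $1$ in that of~\cite{CL}, against $k-1$ here. Chae and Lee also mention independent results of Balogh, Lee, and Methuku, which we have not seen.

\paragraph{Organization.} Section~\ref{sec:pre} lists the tools and explains what is taken from earlier work. Section~\ref{sec:lb} proves the lower bound of Theorem~\ref{thm:main}. Section~\ref{sec:ub}, which is independent of it, proves Theorem~\ref{thm:hole} and the upper bound.

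\section{Preliminaries}\label{sec:pre}

From now on $n$ is sufficiently large in terms of $k$, and $\log$ is the natural logarithm.

\subsection{A probabilistic inequality}

\begin{lemma}[Hoeffding's inequality~\cite{H63}]\label{lem:hoeffding}
If $X$ is a sum of $m$ independent random variables with values in $[-1,1]$, then $\PP[|X-\EE X|\ge\lambda]\le2e^{-\lambda^2/(2m)}$ for every $\lambda>0$.
\end{lemma}

\subsection{Discrete Fourier analysis}

For $u,v\colon\Gamma\to\mathbb R$ and a character $\chi$ of $\Gamma$, put
\[
\|u\|^2=\sum_xu(x)^2,\qquad (u*v)(x)=\sum_yu(y)v(x-y),\qquad \hat u(\chi)=\sum_xu(x)\overline{\chi(x)}.
\]
With $\EE_\chi$ denoting the average over the $n$ characters, the convolution, inversion, and Parseval identities read
\[
\widehat{u*v}=\hat u\,\hat v,\qquad u=\EE_\chi\,\hat u(\chi)\chi,\qquad \|u\|^2=\EE_\chi|\hat u(\chi)|^2.
\]

\subsection{Approaches of Alon--Pham and Chae--Lee}

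For the lower bound, we start from Alon's idea~\cite{A07} of taking a random set and discarding elements that create forbidden sums. The proofs in~\cite{ABM,A07,CL} then show that each remaining target is missed with probability $o(1/n)$. In~\cite{ABM,CL} this takes Janson's inequality and several counts of overlapping configurations. We instead build the set in rounds, as in a greedy covering, and follow one random uncovered target in each round. A constant success probability is then enough, and pairwise independence provides it.

For the upper bound, Alon and Pham~\cite{AP} find a large set with a short description inside each sumset, and take a union bound over descriptions. They produce such sets in two ways: by sampling characters, an instance of Maurey's empirical method~\cite{P81}, and by sampling the summands. We keep the union bound and both kinds of sampling, as well as the final counting step of~\cite{A07,AP}. In~\cite{AP,CL}, the sets are made to cover a popular dyadic level of the convolution. For general $k$, this leads to three regimes and to the inequalities of Janson and Paley--Zygmund. We instead estimate one number, the squared norm or \emph{energy} of the convolution. Sampling characters bounds it from above, sampling summands bounds it from below, and comparing the two bounds gives Theorem~\ref{thm:hole}.

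\section{Large sets are sumsets: covering in rounds}\label{sec:lb}

\begin{proof}[Proof of the lower bound of Theorem~\ref{thm:main}]
Let $b$ be the least integer with $\binom bk\ge n/4$. Then $b=O(n^{1/k})$ and $\binom bk=\frac b{b-k}\binom{b-1}k\le n/2$. Put $r=\lceil17\log n\rceil$ and $M=br$. It suffices to show that $\Gamma\setminus F$ is a $k$-fold sumset whenever
\[
|F|\le\frac n{4kM^{k-1}}.
\]
Suppose that this fails for some such $F$.

Let $x_1,\dots,x_M$ be independent uniform elements of $\Gamma$, and split the indices into $r$ consecutive blocks of length $b$. For a $k$-multiset $e$ of indices, write $x_e=\sum_{j\in e}x_j$, counting multiplicities. Every $x_e$ is uniform on $\Gamma$. Indeed, adding a fixed $y$ to all the $x_j$ preserves their joint distribution and adds $ky$ to $x_e$, and $y\mapsto ky$ is a bijection by hypothesis.

\emph{Reject} an index $j$ if $x_e\in F$ for some $k$-multiset $e$ whose largest index is $j$. For $0\le i\le r$, let
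\[
A_i=\{x_j: j\le ib\text{ and $j$ is not rejected}\},\qquad U_i=\Gamma\setminus(F\cup kA_i).
\]
These sets depend only on the first $i$ blocks, and $U_0\supseteq\dots\supseteq U_r$. The rejection rule ensures that $kA_i\subseteq\Gamma\setminus F$, so by our supposition $U_i$ is never empty.

\begin{claim}\label{clm:round}
For each $1\le i\le r$, we have $\EE\big[|U_i|/|U_{i-1}|\big]\le15/16$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:round}]
Expose the first $i-1$ blocks, pick $g\in U_{i-1}$ uniformly at random, and then expose the $i$th block. The claim says that $\PP[g\in kA_i]\ge1/16$, where the probability is over all of these choices.

Fix a set $e$ of $k$ distinct indices in the $i$th block. For each $j\in e$, the event $x_e=g$ has probability $1/n$ even after conditioning on $g$ and on all variables other than $x_j$. Every $k$-multiset $e'\ne e$ omits some $j\in e$, so the event $x_e=g$ is independent of the pair $(g,x_{e'})$. Hence, conditioned on $x_e=g$:
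\begin{itemize}
\item each other $k$-subset $e'$ of the block satisfies $x_{e'}=g$ with probability $1/n$;
\item each $k$-multiset $e'\ne e$ satisfies $x_{e'}\in F$ with probability $|F|/n$, while $x_e=g\notin F$.
\end{itemize}
Let $E_e$ be the event that $e$ is the unique $k$-subset of the block with $x_e=g$ and that no index in $e$ is rejected. At most $kM^{k-1}$ multisets of size $k$ have their largest index in $e$, so
\[
\PP[E_e]\ge\frac1n\left(1-\binom bk\frac1n-kM^{k-1}\frac{|F|}n\right)\ge\frac1{4n}.
\]
The events $E_e$ are disjoint, there are at least $n/4$ of them, and each implies $g\in kA_i$.
\end{proof}

Since $|U_r|\ge1$ and $\log t\le t-1$, Claim~\ref{clm:round} gives
\[
-\log n\le\EE\log\frac{|U_r|}{|U_0|}=\sum_{i=1}^r\EE\log\frac{|U_i|}{|U_{i-1}|}\le-\frac r{16},
\]
which contradicts the choice of $r$.
\end{proof}

\section{Sumsets avoiding a random set}\label{sec:ub}

We first isolate the only property of a random set that is needed. Let $\Phi$ consist of the functions $\pm\re\chi$ and $\pm\im\chi$, as $\chi$ ranges over the characters of $\Gamma$. These are at most $4n$ functions with values in $[-1,1]$, and the zero function is one of them.

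\begin{definition}
For an integer $m\ge1$, put $\lambda_m=2\sqrt{m\log n}$, and let $\calF_m$ consist of
\begin{itemize}
\item the sets $\{x:\phi_1(x)+\dots+\phi_m(x)\ge\lambda_m\}$ with $\phi_1,\dots,\phi_m\in\Phi$, and
\item the sets $B_1+\dots+B_k$ with $B_i\subseteq\Gamma$ and $1\le|B_i|\le m$ for all $i$.
\end{itemize}
For an integer $N\ge1$, a set $S\subseteq\Gamma$ is \emph{$N$-piercing} if, for every $m\ge1$, each member of $\calF_m$ that avoids $S$ has fewer than $mN$ elements.
\end{definition}

\begin{lemma}\label{lem:pierce}
For $N=\lceil(k+1)p^{-1}\log n\rceil$, a $p$-random set is $N$-piercing with probability $1-O(1/n)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:pierce}]
We have $|\calF_m|\le(4n)^m+n^{km}\le2n^{km}$, so the failure probability is at most $\sum_{m\ge1}2n^{km}e^{-pmN}\le\sum_{m\ge1}2n^{-m}=2/(n-1)$.
\end{proof}

\subsection{Bounding the energy from both sides}

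The first estimate says that a convolution vanishing on $S$ has small energy. It is a close relative of the comparison between the $L^1$ and $L^2$ norms on the span of a random set of characters; see Talagrand~\cite{T98} and Gu\'edon, Mendelson, Pajor, and Tomczak-Jaegermann~\cite{GMPT}. We prove it directly, by the character sampling of~\cite{AP}.

\begin{lemma}\label{lem:upper}
Let $S$ be $N$-piercing, and let $u,v\colon\Gamma\to[0,\infty)$ be such that $u*v$ vanishes on $S$. Then, for an absolute constant $C$,
\[
\|u*v\|^2\le CN(\log n)^2\,\|u\|^2\|v\|^2.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
By scaling, we may assume that $\|u\|\|v\|=1/2$. Put $h=u*v$. The Cauchy--Schwarz inequality and Parseval's identity give $\EE_\chi|\hat h(\chi)|\le1/2$. Thus the inversion formula
\[
h=\EE_\chi\big[\re\hat h(\chi)\,\re\chi-\im\hat h(\chi)\,\im\chi\big]
\]
expresses $h$ as a nonnegative combination of members of $\Phi$ with total weight at most $1$. Giving the remaining weight to the zero function, we obtain a random $\phi\in\Phi$ with $\EE\phi=h$. In particular, $0\le h\le1$.

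Fix $m\ge1$ and let $\psi$ be a sum of $m$ independent copies of $\phi$. By Lemma~\ref{lem:hoeffding}, each $x$ satisfies $|\psi(x)-mh(x)|\ge\lambda_m$ with probability at most $2/n^2$. So we can fix an outcome with $|\psi-mh|<\lambda_m$ everywhere. The set $\{x:\psi(x)\ge\lambda_m\}\in\calF_m$ then avoids $S$, where $h=0$, and contains every $x$ with $mh(x)\ge2\lambda_m$. Consequently,
\[
\big|\{x:h(x)^2\ge16(\log n)/m\}\big|<mN\qquad\text{for every }m\ge1.
\]
List the $n$ values $h(x)^2$ in nonincreasing order and cut the list into groups of $N$, the last possibly shorter. The values in the $(m+1)$st group are less than $16(\log n)/m$, and so
\[
\|h\|^2\le N+\sum_{m=1}^n\frac{16N\log n}m=O\big(N(\log n)^2\big).\qedhere
\]
\end{proof}

On the other hand, the energy cannot be too small, since otherwise small samples of the summands would already have a large sumset.

\begin{lemma}\label{lem:lower}
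Let $S$ be $N$-piercing, and let $A_1,\dots,A_k$ be sets of size $s\ge2^{k+2}N$ whose sum avoids $S$. If $\mu_i=\mathbf 1_{A_i}/s$, then
\[
\|\mu_1*\dots*\mu_k\|^2\ge\Omega\big(N^{-k/(k-1)}\big).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Put $m=\lceil(4N)^{1/(k-1)}\rceil$. For each $i$, draw $a_{i1},\dots,a_{im}$ uniformly from $A_i$, with all draws independent, and let $\nu_i=\frac1m\sum_j\mathbf 1_{\{a_{ij}\}}$. The function $\nu=\nu_1*\dots*\nu_k$ has sum $1$, and its support is a member of $\calF_m$ that avoids $S$. Hence $\|\nu\|^2\ge1/(mN)$ for every outcome, by the Cauchy--Schwarz inequality.

Expanding the square gives $\EE|\hat\nu_i(\chi)|^2=(1-\frac1m)|\hat\mu_i(\chi)|^2+\frac1m$ for each $\chi$. By Parseval's identity and independence,
\[
\frac1{mN}\le\EE\|\nu\|^2\le\EE_\chi\prod_{i=1}^k\Big(|\hat\mu_i(\chi)|^2+\frac1m\Big)\le\|\mu_1*\dots*\mu_k\|^2+\frac1{m^k}+\frac{2^k}{ms}.
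\]
For the last inequality, expand the product: as $|\hat\mu_j|\le1$ for all $j$, each mixed term is at most $|\hat\mu_i(\chi)|^2/m$ for some $i$, and $\EE_\chi|\hat\mu_i(\chi)|^2=\|\mu_i\|^2=1/s$. Both $1/m^k$ and $2^k/(ms)$ are at most $1/(4mN)$, so $\|\mu_1*\dots*\mu_k\|^2\ge1/(2mN)$, as required.
\end{proof}

\subsection{Proofs of the upper bounds}

\begin{proof}[Proof of Theorem~\ref{thm:hole}]
By Lemma~\ref{lem:pierce}, we may assume that the random set $S$ is $N$-piercing with $N=O(p^{-1}\log n)$. Let $A_1,\dots,A_k$ be sets of size $s$ whose sum avoids $S$. If $s<2^{k+2}N$ we are done, so assume otherwise. Translate $A_2,\dots,A_k$ so that each contains $0$, and translate $A_1$ so that the total sum is unchanged. Now every partial sum $A_1+\dots+A_j$ avoids $S$.

Put $\mu_i=\mathbf 1_{A_i}/s$. Lemma~\ref{lem:lower}, and Lemma~\ref{lem:upper} applied with $u=\mu_1*\dots*\mu_{j-1}$ and $v=\mu_j$ for $j=2,\dots,k$, give
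\[
\Omega\big(N^{-k/(k-1)}\big)\le\|\mu_1*\dots*\mu_k\|^2\le\frac{\big(CN(\log n)^2\big)^{k-1}}{s^k}.
\]
Since $k-1+\frac k{k-1}=k\theta$, we obtain $s=O(N^\theta(\log n)^{2-2/k})=O(p^{-\theta}(\log n)^3)$.
\end{proof}

\begin{proof}[Proof of the upper bound of Theorem~\ref{thm:main}]
Take $p=n^{-1/(1+\theta)}$, so that
\[
pn=p^{-\theta}=n^{(k^2-k+1)/(2k^2-2k+1)}.
\]
By Theorem~\ref{thm:hole} and Markov's inequality, there is a set $S$ with $|S|\le2pn$ for which the hole number $s=\alpha_k(\Cay_k^+(\Gamma;S))$ is $O(pn(\log n)^3)$. If $kA$ avoids $S$, then $|A|\le s$. Hence at most $(n+1)^s$ of the $k$-fold sumsets avoid $S$.

Choose $T\subseteq\Gamma\setminus S$ of size $\lfloor s\log_2(n+1)\rfloor+1$, which is possible because this number and $|S|$ are both $o(n)$. The $2^{|T|}>(n+1)^s$ sets $\Gamma\setminus(S\cup T')$ with $T'\subseteq T$ are distinct and avoid $S$, so one of them is not a $k$-fold sumset. Therefore $f_k(\Gamma)<|S|+|T|=O(pn(\log n)^4)$.
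\end{proof}

\section{Concluding Remarks}\label{sec:con}

Chae and Lee~\cite{CL} conjecture that the lower bound in Theorem~\ref{thm:CL} is sharp up to logarithmic factors. For $k\ge3$, better bounds on the hole number cannot establish this through the counting step above. Indeed, if $S\subseteq\ZZ_n$ and $1\le|S|\le n/2$, then $S$ misses an interval of at least $n/(2|S|)$ elements, and this interval contains a sum of $k$ intervals of length $\Omega(n/|S|)$. Thus $|S|+\alpha_k(\Cay_k^+(\ZZ_n;S))=\Omega(n^{1/2})$. The exponent in Theorem~\ref{thm:main} exceeds this limit of the method by $1/(4k^2-4k+2)$.

\begin{thebibliography}{99}

\bibitem{ABM} A.~Abiad, N.~van de Berg, and S.~Mattheus, \emph{The limits of inertia bounds on graph powers}, arXiv:2611.24865 (2026).

\bibitem{A07} N.~Alon, \emph{Large sets in finite fields are sumsets}, J. Number Theory \textbf{126} (2007), 110--118.

\bibitem{AP} N.~Alon and H.~T.~Pham, \emph{Random Cayley graphs and random sumsets}, arXiv:2509.02561 (2025).

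\bibitem{BLS} J.~Balogh, H.~Liu, and M.~Sharifzadeh, \emph{The number of subsets of integers with no $k$-term arithmetic progression}, Int. Math. Res. Not. (2017), 6168--6186; appendix to the arXiv version, as quoted in~\cite[Theorem 1.2]{CL}.

\bibitem{CL} J.~Chae and H.~Lee, \emph{Random Cayley sum hypergraphs and $k$-fold sumsets}, arXiv:2610.08629 (2026).

\bibitem{CrL} E.~Croot and V.~F.~Lev, \emph{Open problems in additive combinatorics}, Additive Combinatorics, CRM Proc. Lecture Notes, vol.~43, Amer. Math. Soc., 2007, 207--233.

\bibitem{GMPT} O.~Gu\'edon, S.~Mendelson, A.~Pajor, and N.~Tomczak-Jaegermann, \emph{Majorizing measures and proportional subsets of bounded orthonormal systems}, Rev. Mat. Iberoam. \textbf{24} (2008), 1075--1095.

\bibitem{H63} W.~Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

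\bibitem{P81} G.~Pisier, \emph{Remarques sur un r\'esultat non publi\'e de B.~Maurey}, S\'eminaire d'Analyse Fonctionnelle 1980--1981, Exp. No.~V, \'Ecole Polytechnique, 1981.

\bibitem{T98} M.~Talagrand, \emph{Selecting a proportion of characters}, Israel J. Math. \textbf{108} (1998), 173--191.

\end{thebibliography}

\end{document}
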